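\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zp}{z_{\mathrm{poly}}}
\newcommand{\zr}{z_{\mathrm{rand}}}
\newcommand{\Wb}{\overline{W}}

\begin{document}
\title{Robustly Optimal Contracts with Higher Moment Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider a moral hazard problem with limited liability in which the principal knows only the cost and the first $N$ reward moments of each of $n$ actions. D\"utting, Roughgarden, and Talgam-Cohen showed that a linear contract maximizes her worst-case payoff when $N=1$. We solve their problem for every $N$. There is always a robustly optimal contract that pays the positive part of a polynomial of degree at most $N$, and all robustly optimal contracts are described by at most $n(n+1)/2$ convex programs. For finitely many outcomes, this gives a polynomial-time algorithm.

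Two features of the first-moment case disappear as soon as the variance is known. First, polynomial contracts, the direct analog of linear ones, are no longer optimal. For every $N\ge2$, their worst-case loss is a factor of exactly $n-1$. Second, randomizing over contracts, which is worthless when $N=1$, can raise the principal's guarantee. For finite outcome sets and every $N\ge 2$, the largest possible gain is a factor of $n-\Theta(\sqrt n)$.

\tableofcontents

\section{Introduction}

Contract theory asks how a principal should pay an agent whose effort she cannot observe (Holmstr\"om, 1979; Grossman \& Hart, 1983). The classical answer depends on the likelihood ratios of the outcomes, so it requires the entire outcome distribution of every action. A principal often has only a few summary statistics.

Consider a firm that pays a salesperson on realized revenue. The salesperson can serve existing accounts, approach many small customers, or pursue a few large deals. Past records give the firm the mean and the variance of the revenue from each approach, but little more. A fixed commission is safe, because its incentives depend on the means alone. It also ignores the variances, which may be what distinguishes one approach from another. We determine how the firm should use such information.

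\subsection{Prior Work}

D\"utting, Roughgarden, and Talgam-Cohen (2019) introduce the model in which the principal knows the cost and the expected reward of every action and evaluates a contract by its worst-case payoff. When zero is a possible outcome, they prove that a linear contract is optimal. Together with the theorem of Carroll (2015), this is a standard explanation for the use of linear contracts (see D\"utting, Feldman, \& Talgam-Cohen, 2026). The result has been extended in several directions, which we review in Section \ref{sec:lit}. To our knowledge, the problem has remained open when higher moments are known, even for the mean and the variance.

There is a natural candidate. With $N$ known moments, a non-negative polynomial of degree at most $N$ has an unambiguous expected value under every action, just as a linear contract does for $N=1$. We show that this candidate is wrong and identify the correct one.

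\subsection{Contributions}

Our main result, Theorem \ref{thm:main}, characterizes all robustly optimal contracts for any number of moments. One of them is a \emph{clipped polynomial}, $t(x)=\max\{p(x),0\}$, where $p$ has degree at most $N$. Thus $N+1$ coefficients suffice, however many actions and outcomes there are. The coefficients solve a linear program if the outcome set is finite and a semidefinite program if it is an interval. The clipped form has counterparts for risk-averse agents and for monotone contracts.

We then measure what is lost without clipping. Theorem \ref{thm:poly} shows that non-negative polynomials always secure a $1/(n-1)$ fraction of the optimal guarantee, and that this is tight for every $N\ge2$. In particular, they are optimal with two actions and can fail with three. The principal may therefore strictly prefer a contract whose incentives she cannot predict exactly.

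Finally, we allow lotteries over contracts. Theorem \ref{thm:rand} shows that, for every $N\ge2$ and $n\ge36$, their largest advantage is a factor between $n-2\sqrt n-1$ and $n-\sqrt n/6$.

\subsection{Illustration}\label{sec:ill}

Let the possible rewards be $0,1,2,3$, and suppose that two moments are known.
\begin{center}
\begin{tabular}{cccc}
\toprule
Action & Cost & First moment & Second moment\\ \midrule
1 & 0 & 0 & 0\\
2 & 0.1 & 1.8 & 3.6\\
3 & 1 & 3 & 9\\ \bottomrule
\end{tabular}
\end{center}
Actions 1 and 3 are deterministic. The distribution of action 2 can be any mixture of $(0.1,0,0.9,0)$ and $(0,0.3,0.6,0.1)$.

The best linear contract induces action 2 and yields its whole welfare, $1.7$. To do better, a non-negative quadratic $q$ must induce action 3. If it leaves the agent utility $w$, then $q(3)=1+w$, $q(0)\le w$, and $0.1q(0)+0.9q(2)\le0.1+w$. Since $q(3)=q(0)-3q(1)+3q(2)$, these conditions force $w\ge2/9$. The payments $(2/9,0,1/3,11/9)$ attain this bound, so the best quadratic yields $16/9\approx1.78$.

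The clipped quadratic $\max\{x(x-2)/3,0\}$ pays $1$ at reward $3$ and nothing otherwise. Its expected payment under action 2 is ambiguous, but never exceeds the cost $0.1$. It therefore induces action 3 without rent and guarantees the first-best payoff of $2$.

\subsection{Organization of the paper}

Section \ref{sec:lit} discusses related work. Section \ref{sec:det} solves the principal's problem and evaluates polynomial contracts. Section \ref{sec:rand} treats randomization, and Section \ref{sec:con} concludes. The proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

Our model is that of D\"utting et al.\ (2019) with additional moment constraints. They also prove that linear contracts are a tight $n$-approximation under full information. We adapt their upper envelope argument in Lemma \ref{lem:env}, and both of our tight examples build on their instance with geometrically growing rewards. The optimality of linear contracts under known means extends to combinatorial actions and teams (D\"utting, Ezra, Feldman, \& Kesselheim, 2021, 2023). Zuo (2026) extends it to vector-valued signals, with a continuum of efforts and a convex cost. Li and Wang (2024) identify further information, such as full support, under which affine contracts remain optimal. Yu and Kong (2020) and Zhang (2023) study affine contracts under other forms of distributional ambiguity.

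Two papers obtain related functional forms in different models. Li and Kirshner (2021) derive linear and quadratic distribution-free contracts from moment information when the agent also uses the max-min criterion. Our agent knows the distributions, so the principal must guard against both the lowest and the highest expected payment of an action. Rosenthal (2025) obtains clipped affine contracts when the principal does not know the agent's beliefs.

Polynomial bounds for moment problems are classical (Isii, 1962). Carrasco et al.\ (2018) use them to show that a seller who knows $N$ moments should charge the non-negative monotone hull of a polynomial. Bayrak and Bichler (2025) state the bound for bounded payment rules that need not be monotone, which is the form we use. A seller needs only a lower bound on payments, whereas our principal also needs an upper bound for each action. To combine these bounds, we require every action to be either unattractive to the agent or harmless to the principal, and we separate the two cases by welfare. Bacchiocchi et al.\ (2025) use this device for known distributions and approximate best responses.

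Randomization is known to help when the principal is uncertain about the \emph{set} of actions (Kambhampati, 2023; Kambhampati et al., 2025). In our model that set is known, and the value of randomization depends on the number of known moments.

\section{Robust Contract Design}\label{sec:det}

\subsection{The Model}

A principal (she) hires an agent (he), and both are risk-neutral. The agent privately takes one of $n\ge2$ actions. Action $j$ costs him $c_j\ge0$, and at least one action costs zero. The action generates a reward for the principal in a compact set $X\subset[0,\infty)$. She knows only its first $N\ge1$ moments, $k_j=(k_{j1},\dots,k_{jN})$, which define the nonempty ambiguity set
\[
\cP_j=\bigl\{F\text{ a probability distribution on }X:\ \E_F[x^r]=k_{jr},\ r=1,\dots,N\bigr\}.
\]
We write $R_j=k_{j1}$ for the expected reward, $W_j=R_j-c_j$ for the welfare, and $\Wb=\max_jW_j$. For infinite outcome sets, we impose the usual non-degeneracy condition.

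\begin{assumption}\label{as}
Either $X$ is finite, or every $k_j$ lies in the interior of $M=\operatorname{conv}\{(x,\dots,x^N):x\in X\}$.
\end{assumption}

A \emph{contract} is a bounded Borel function $t:X\to[0,\infty)$. The agent knows the profile $\mathbf F=(F_1,\dots,F_n)\in\prod_j\cP_j$. With $T_j=\E_{F_j}[t]$, he maximizes $T_j-c_j$ and breaks ties in favor of the principal. His utility $w=\max_j(T_j-c_j)$ is non-negative, and her payoff is
\[
\pi(t,\mathbf F)=\max\{W_j-w:\ j\text{ is a best response}\}.
\]
The principal's problem is
\[
z^*=\sup_tV(t),\qquad V(t)=\inf_{\mathbf F}\pi(t,\mathbf F),
\]
and $t$ is \emph{robustly optimal} if $V(t)=z^*$.

Let $\cQ_N$ be the polynomials of degree at most $N$. Each $q\in\cQ_N$ has the same expectation under all $F\in\cP_j$, denoted by $\ip{q}{k_j}$. Inequalities between functions are meant pointwise on $X$, and $p^+=\max\{p,0\}$. A \emph{polynomial contract} is a $q\in\cQ_N$ with $q\ge0$, and $\zp$ is the supremum of $V$ over such contracts. The zero contract shows that
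\begin{equation}\label{eq:zero}
z^*\ge\zp\ge R_a\ge0\qquad\text{for every zero-cost action }a.
\end{equation}

\subsection{Contracts with Clipped Polynomial Payments}

The guarantee of a contract depends on the extreme expected payments
\[
L_j(t)=\inf_{F\in\cP_j}\E_F[t],\qquad U_j(t)=\sup_{F\in\cP_j}\E_F[t].
\]
Classical moment duality expresses both through polynomials. We include its short proof.

\begin{lemma}[Isii, 1962]\label{lem:dual}
For every contract $t$ and action $j$, there are $p,q\in\cQ_N$ with $p\le t\le q$, $\ip{p}{k_j}=L_j(t)$, and $\ip{q}{k_j}=U_j(t)$.
\end{lemma}

The next lemma describes the guarantee. It uses no property of the individual sets $\cP_j$.

\begin{lemma}\label{lem:guar}
A contract satisfies $V(t)\ge z$ if and only if there are an action $i$ and a number $u\ge0$ such that
\begin{itemize}
\item[(i)] $L_i(t)\ge c_i+u$ and $U_i(t)\le R_i-z$;
\item[(ii)] $U_j(t)\le\max\{c_j+u,\ R_j-z\}$ for every action $j$.
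\end{itemize}
\end{lemma}

Action $i$ assures the agent of utility $u$. Every other action either never gives him more than $u$, or always leaves the principal at least $z$. She need not induce the same action under every profile. The second term in (ii) is at least the first exactly when $W_j\ge u+z$, so the actions she tolerates are those above a welfare threshold.

Accordingly, call $(i,S)$ \emph{admissible} if $S=\{j:W_j\ge W_l\}$ for some action $l$, and $i\in S$. There are at most $n(n+1)/2$ admissible pairs. For each, consider the following program in $z\in\mathbb R$, $u\ge0$, and $p,q_1,\dots,q_n\in\cQ_N$:
\begin{align}
\max\quad&z\label{prog}\tag{CP$_{i,S}$}\\
\text{s.t.}\quad&q_j\ge p,\quad q_j\ge0&&\forall j,\nonumber\\
&\ip{p}{k_i}\ge c_i+u,\nonumber\\
&\ip{q_j}{k_j}\le c_j+u&&\forall j\notin S,\nonumber\\
&\ip{q_j}{k_j}\le R_j-z&&\forall j\in S.\nonumber
\end{align}

\begin{theorem}\label{thm:main}
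The largest optimal value of \eqref{prog} over the admissible pairs is attained and equals $z^*$. A contract $t$ is robustly optimal if and only if
\begin{equation}\label{eq:sand}
p^+\le t\le\min_jq_j
\end{equation}
for some feasible solution of one of these programs with $z=z^*$. In particular, the clipped polynomial $p^+$ is robustly optimal.
\end{theorem}

If $X$ is finite, \eqref{prog} is a linear program with $O(nN)$ variables and $O(n|X|)$ constraints. For rational data, an optimal contract can therefore be computed exactly in polynomial time. If $X$ is an interval, non-negativity of a polynomial on $X$ is a semidefinite constraint (Nesterov, 2000), and the programs have size polynomial in $n$ and $N$.

The theorem also explains why clipping matters. Each action is controlled by its own upper bound $q_j$, whereas a polynomial contract uses one polynomial for all actions. In Section \ref{sec:ill}, action 1 is controlled by $x(x-1)/6$ and action 2 by $(x-1)(x-2)/2$. Neither polynomial can do both jobs.

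The clipped form does not depend on risk neutrality. Suppose that the agent maximizes $\E_{F_j}[v(t)]-c_j$, where $v$ is continuous and strictly increasing with $v(0)=0$. Let $V_v$ denote the principal's resulting guarantee.

\begin{proposition}\label{prop:ext}
For every contract $t$, there is $p\in\cQ_N$ such that $t'=v^{-1}(p^+)$ satisfies $t'\le t$ and $V_v(t')\ge V_v(t)$. If $t$ is weakly increasing, the same holds for the weakly increasing contract $t'(x)=\max_{y\in X,\,y\le x}v^{-1}(p^+(y))$.
\end{proposition}

For example, let $X$ be an interval, $N=2$, and $v$ the identity. A principal restricted to monotone contracts loses nothing by offering a flat payment up to a quota, a quadratic bonus beyond it, and a cap. Some of these three pieces may be absent.

\subsection{Contracts with Polynomial Payments}

Polynomial contracts remain attractive because the principal can predict the agent's response. We next determine how much this predictability can cost.

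\begin{theorem}\label{thm:poly}
Every instance satisfies $z^*\le(n-1)\zp$. For all $N\ge2$, $n\ge3$, and $\varepsilon>0$, there is an instance with $N+2$ outcomes in which $z^*>(n-1-\varepsilon)\zp$.
\end{theorem}

Linear contracts already guarantee $\Wb/n$ (D\"utting et al., 2019). In the worst case, therefore, raising the degree without clipping improves the approximation factor only from $n$ to $n-1$, however many moments are known.

\section{Randomized Contracts}\label{sec:rand}

In this section, $X$ is finite. The principal commits to a probability distribution $\rho$ over contracts. The profile $\mathbf F$ may depend on $\rho$ but not on its realization, and the agent sees the realized contract before acting. The optimal guarantee is
\[
\zr=\sup_\rho\inf_{\mathbf F}\E_{t\sim\rho}[\pi(t,\mathbf F)].
\]

When $N=1$, we have $\zr=z^*=\zp$ by a known two-point argument (see Zuo, 2026). Let every action use the distribution on $\{\min X,\max X\}$ with the given mean. Under this single profile, each contract yields the same payoff as its affine interpolant at those two points, which is a polynomial contract. A second moment changes the conclusion.

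\begin{theorem}\label{thm:rand}
Let $N\ge2$ and $n\ge36$. Over all instances with $n$ actions, finitely many outcomes, and $z^*>0$,
\[
n-2\sqrt n-1\ \le\ \sup\frac{\zr}{z^*}\ \le\ n-\frac{\sqrt n}{6}.
\]
\end{theorem}

The lower bound uses about $\sqrt n$ welfare-maximizing actions and a cheaper action that can imitate any one of them. A deterministic contract reveals which one should be imitated, whereas a lottery conceals it. The upper bound reflects a trade-off. A ratio close to $n$ requires nearly all actions to form a ladder of intermediate welfare levels, which leaves few top actions over which to randomize. Table \ref{tab} summarizes the comparisons.

\begin{table}[ht]
\centering
\caption{One known moment versus several.}\label{tab}
\begin{tabular}{lcc}
\toprule
 & $N=1$ (known) & $N\ge2$\\ \midrule
Optimal contract & linear (if $0\in X$) & clipped polynomial\\
Supremum of $z^*/\zp$ & $1$ & $n-1$\\
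Supremum of $\zr/z^*$ & $1$ & $n-\Theta(\sqrt n)$\\ \bottomrule
\end{tabular}
\end{table}

\section{Concluding Remarks}\label{sec:con}

When the principal knows $N$ moments of each action, an optimal contract is a polynomial of degree at most $N$ cut off at zero. The complexity of the contract is thus governed by what she knows, and not by the number of actions or outcomes. The first-moment case is exceptional in that she can remove all ambiguity about incentives at no cost. With a second moment, doing so can cost her a factor of $n-1$.

Our characterization concerns deterministic contracts. For lotteries, we have determined the largest possible gain up to the constant in the $\sqrt n$ term. The form of an optimal lottery and the complexity of computing it remain open.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bacchiocchi, F., Gan, J., Castiglioni, M., Marchesi, A., \& Gatti, N. (2025). Contract design under approximate best responses. arXiv:2502.15523.
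\item Bayrak, H. I., \& Bichler, M. (2025). Distributionally robust contract design with deferred inspection. arXiv:2506.04767.
\item Carrasco, V., Farinha Luz, V., Kos, N., Messner, M., Monteiro, P., \& Moreira, H. (2018). Optimal selling mechanisms under moment conditions. \emph{Journal of Economic Theory}, 177, 245--279.
\item Carroll, G. (2015). Robustness and linear contracts. \emph{American Economic Review}, 105(2), 536--563.
\item D\"utting, P., Ezra, T., Feldman, M., \& Kesselheim, T. (2021). Combinatorial contracts. \emph{FOCS}. arXiv:2109.14260.
\item D\"utting, P., Ezra, T., Feldman, M., \& Kesselheim, T. (2023). Multi-agent contracts. \emph{STOC}. arXiv:2211.05434.
\item D\"utting, P., Feldman, M., \& Talgam-Cohen, I. (2026). An introduction to contract theory for computer scientists. arXiv:2610.17336.
\item D\"utting, P., Roughgarden, T., \& Talgam-Cohen, I. (2019). Simple versus optimal contracts. \emph{EC}. arXiv:1808.03713.
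\item Grossman, S. J., \& Hart, O. D. (1983). An analysis of the principal-agent problem. \emph{Econometrica}, 51(1), 7--45.
\item Holmstr\"om, B. (1979). Moral hazard and observability. \emph{Bell Journal of Economics}, 10(1), 74--91.
\item Isii, K. (1962). On sharpness of Tchebycheff-type inequalities. \emph{Annals of the Institute of Statistical Mathematics}, 14, 185--197.
\item Kambhampati, A. (2023). Randomization is optimal in the robust principal-agent problem. \emph{Journal of Economic Theory}, 207, 105585.
\item Kambhampati, A., Peng, B., Tang, Z. G., Toikka, J., \& Vohra, R. (2025). Randomization and the robustness of linear contracts. PIER Working Paper 25-004.
\item Li, J., \& Wang, K. (2024). Robust contracting under distributional uncertainty. Working paper.
\item Li, Z., \& Kirshner, S. N. (2021). Salesforce compensation and two-sided ambiguity: Robust moral hazard with moment information. \emph{Production and Operations Management}, 30(9), 2944--2961.
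\item Nesterov, Y. (2000). Squared functional systems and optimization problems. In \emph{High Performance Optimization} (pp.\ 405--440). Kluwer.
\item Rosenthal, M. (2025). Simple incentives and diverse beliefs. Manuscript, accepted at \emph{Theoretical Economics}.
\item Yu, Y., \& Kong, X. (2020). Robust contract designs: Linear contracts and moral hazard. \emph{Operations Research}, 68(5), 1457--1473.
\item Zhang, P. (2023). Distributionally robust principal agent problems and optimality of contracts. arXiv:2303.07468.
\item Zuo, S. (2026). Distributional robustness of linear contracts. arXiv:2604.24732.
\end{list}

\appendix
\section{Appendix}

\subsection{Proofs of the characterization}

\begin{proof}[\bf Proof of Lemma \ref{lem:dual}]
For finite $X$, this is linear programming duality. Otherwise, for $k\in M$, let $g(k)$ be the infimum of $\E_F[t]$ over the distributions with moment vector $k$. The function $g$ is finite and convex. Since $k_j$ is interior to $M$, there is an affine $\ell\le g$ with $\ell(k_j)=g(k_j)=L_j(t)$. Set $p(x)=\ell(x,\dots,x^N)$. Then $\ip{p}{k_j}=L_j(t)$, and the Dirac distribution $\delta_x$ gives $p(x)\le g(x,\dots,x^N)\le t(x)$. The same argument for $-t$ gives $q$.
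\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:guar}]
Suppose that (i) and (ii) hold, and fix a profile. By (i), the agent's utility satisfies $w\ge u$. If $w=u$, then $i$ is a best response, and the payoff is at least $R_i-U_i(t)\ge z$. If $w>u$, every best response $j$ has $U_j(t)>c_j+u$. Then (ii) gives $R_j-T_j\ge z$.

Conversely, suppose that $V(t)\ge z$. Let $u=\max_j(L_j(t)-c_j)\ge0$, let $I$ be the set of maximizers, and fix $\varepsilon>0$. We use two kinds of profiles.

First, give each $j\notin I$ a distribution with utility below $u$, and give each $j\in I$ one with $T_j\ge U_j(t)-\varepsilon$. The actions in $I$ have utility at least $u$, so all best responses lie in $I$. Hence
\begin{equation}\label{eq:first}
V(t)\le\max_{j\in I}\,(R_j-U_j(t))+\varepsilon.
\end{equation}
Letting $\varepsilon\to0$ yields an $i\in I$ that satisfies (i).

Second, let $F\in\cP_j$ give action $j$ utility above $u$. By the definition of $u$, each other action has a distribution with strictly lower utility than this. Under these distributions $j$ is the unique best response, so
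\begin{equation}\label{eq:second}
V(t)\le R_j-\E_F[t].
\end{equation}
If $U_j(t)>c_j+u$, we may let $\E_F[t]$ approach $U_j(t)$, which proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Take a feasible solution of \eqref{prog} and a contract $t$ satisfying \eqref{eq:sand}, such as $p^+$. Then $L_i(t)\ge\ip{p}{k_i}$ and $U_j(t)\le\ip{q_j}{k_j}$ for all $j$. Since $i\in S$, Lemma \ref{lem:guar} gives $V(t)\ge z$.

Conversely, let $V(t)\ge z$, and take $i$ and $u$ from Lemma \ref{lem:guar}. Condition (i) implies $W_i\ge u+z$. Hence $(i,S)$ is admissible for $S=\{j:W_j\ge u+z\}$. Condition (ii) reads $U_j(t)\le R_j-z$ for $j\in S$, and $U_j(t)\le c_j+u$ for $j\notin S$. Lemma \ref{lem:dual} provides $p\le t$ with $\ip{p}{k_i}=L_i(t)$, and $q_j\ge t$ with $\ip{q_j}{k_j}=U_j(t)$. These form a feasible solution with value $z$ for which \eqref{eq:sand} holds.

It follows that no program has value above $z^*$ and that one of the finitely many programs has supremum $z^*$. It remains to show that this supremum is attained. For finite $X$, the program is a feasible and bounded linear program, so it is.

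Otherwise, restrict the program to $z\ge z^*-1$. Every feasible solution satisfies
\begin{equation}\label{eq:uz}
c_i+u\le\ip{p}{k_i}\le\ip{q_i}{k_i}\le R_i-z,
\end{equation}
so $u$ and $z$ are bounded. Hence so are the expectations $\ip{q_j}{k_j}$ and $\ip{q_i-p}{k_i}$ of the non-negative polynomials $q_j$ and $q_i-p$. Let $M$ contain a closed ball of radius $\kappa>0$ around each $k_j$. If $q\ge0$, the affine map $k\mapsto\ip{q}{k}$ is non-negative on $M$, so its gradient has norm at most $\ip{q}{k_j}/\kappa$. This bounds the coefficients of every $q_j$ and of $q_i-p$. The restricted feasible set is closed and bounded, so the supremum is attained.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:ext}]
Let $f=v\circ t$ and $u=\max_j(L_j(f)-c_j)$. Among the maximizers, choose $i$ with the largest $R_i-U_i(t)$. The constructions behind \eqref{eq:first} and \eqref{eq:second} apply with utilities computed from $f$ and payments from $t$. For $F\in\cP_j$, they give
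\begin{equation}\label{eq:risk}
V_v(t)\le R_j-\E_F[t]\qquad\text{if }j=i\text{ or }\E_F[f]-c_j>u.
\end{equation}
By Lemma \ref{lem:dual}, choose $p\le f$ with $\ip{p}{k_i}=c_i+u$. Both contracts $t'$ in the statement satisfy $t'\le t$ and $v\circ t'\ge p$.

Fix a profile. Under $t'$, action $i$ gives the agent at least $u$. If his optimal utility equals $u$, then $i$ is a best response. Otherwise, every best response $j$ satisfies $\E_{F_j}[f]-c_j\ge\E_{F_j}[v(t')]-c_j>u$. In both cases, \eqref{eq:risk} applies to some best response $j$. The payoff is then at least $R_j-\E_{F_j}[t']\ge R_j-\E_{F_j}[t]\ge V_v(t)$.
\end{proof}

\subsection{Proofs of the upper bounds}

D\"utting et al.\ (2019) follow the agent's best response as the contract moves from $0$ to $x$. We start this path at an arbitrary polynomial contract.

\begin{lemma}\label{lem:env}
Let a polynomial contract $r$ give the agent utility $w_0$. There are distinct actions $j_1,\dots,j_m$ with $W_{j_m}=\Wb$ and $W_{j_s}\le w_0+s\zp$ for all $s$. If $r$ has at least two best responses, we can take $m\le n-1$.
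\end{lemma}

\begin{proof}[\bf Proof]
For $\alpha\in[0,1]$, the function $(1-\alpha)r(x)+\alpha x$ is a polynomial contract. Under it, action $j$ has utility
\[
\ell_j(\alpha)=(1-\alpha)(\ip{r}{k_j}-c_j)+\alpha W_j.
\]
Let $A=\max_j\ell_j$, and let $0=\alpha_0<\dots<\alpha_m=1$ delimit its maximal linear pieces. There are distinct actions $j_s$ with $A=\ell_{j_s}$ on $[\alpha_{s-1},\alpha_s]$. If two of the lines agree at $0$, one lies weakly below the other on $[0,1]$ and can be deleted, so $m\le n-1$.

Since $j_s$ is a best response at $\alpha_{s-1}$, we have $W_{j_s}\le A(\alpha_{s-1})+\zp$. The value $A(\alpha_s)$ is a convex combination of $A(\alpha_{s-1})$ and $\ell_{j_s}(1)=W_{j_s}$, so $A(\alpha_s)\le A(\alpha_{s-1})+\zp$ as well. Induction from $A(0)=w_0$ gives the bound. Finally, $W_{j_m}=A(1)=\Wb$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:poly}, upper bound]
Let $a$ be a zero-cost action. If $z^*\le R_a$, the claim follows from \eqref{eq:zero}. Otherwise, take a solution of \eqref{prog} with value $z^*$. We have $a\notin S$, because $\ip{q_a}{k_a}\ge0>R_a-z^*$. Hence $i\ne a$, and
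\[
\ip{q_a}{k_a}\le u\le\ip{p}{k_i}-c_i\le\ip{q_a}{k_i}-c_i.
\]
So the polynomial contract $q_a$ has a best response other than $a$.

Let $\beta\in[0,1]$ be the least number for which $\beta q_a$ has a best response other than $a$. It exists because this condition is closed. Action $a$ is also a best response to $\beta q_a$: this is clear if $\beta=0$ and follows by continuity if $\beta>0$. Thus $\beta q_a$ has two best responses and gives the agent utility $\beta\ip{q_a}{k_a}\le u$. Lemma \ref{lem:env} yields $\Wb\le u+(n-1)\zp$, and \eqref{eq:uz} yields $z^*\le W_i-u\le\Wb-u$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rand}, upper bound]
Rescale rewards and costs so that $z^*=1$, and let $d=\sqrt n/2$. No payoff exceeds $\Wb$, so we may assume $\Wb>n-d$. Define
\[
S=\{j:W_j>\Wb/2\},\qquad \hat S=\{j:W_j>\Wb-d\}\subseteq S.
\]
We construct a list of $2|\hat S|$ profiles on which every contract has a low average payoff.

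\textbf{Step 1.} The set $\hat S$ is small. Lemma \ref{lem:env} with $r=0$ gives $m\ge\Wb$ distinct actions with $W_{j_s}\le s$. In particular, $\Wb\le n$. The first $\lfloor\Wb-d\rfloor$ of these actions lie outside $\hat S$. Hence $|\hat S|\le n-\Wb+d+1\le\sqrt n+1$.

\textbf{Step 2.} The profiles. Fix $i\in S$, and consider the following inequalities in $t\in\mathbb R_+^X$ and $u\in\mathbb R$:
\begin{equation}\label{eq:sys}
\begin{aligned}
\E_F[t]&\ge c_i+u,\\
\E_{G_j}[t]&\le c_j+u&&\forall j\notin S,\\
\E_{G_j}[t]&\le R_j-2&&\forall j\in S.
\end{aligned}
\end{equation}
By \eqref{eq:zero}, a zero-cost action has welfare at most $1$ and so lies outside $S$. This forces $u\ge0$. If some $(t,u)$ satisfied \eqref{eq:sys} for all $F\in\cP_i$ and $G_j\in\cP_j$, Lemma \ref{lem:guar} would give $V(t)\ge2$, which is impossible.

The ambiguity sets are polytopes, so the finite system indexed by their vertices is already infeasible. Take a Farkas certificate for it. For each of the $n+1$ inequalities in \eqref{eq:sys}, average the corresponding vertices with weights proportional to their multipliers, choosing any vertex if all these multipliers vanish. This gives distributions $F=F^i$ and $G_j=G_j^i$ for which \eqref{eq:sys} is infeasible, since the summed multipliers form a certificate.

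For $i\in\hat S$, let the profile $\mathbf A^i$ assign $F^j$ to each $j\in S$ and $G^i_j$ to each $j\notin S$. Let $\mathbf G^i$ assign $G^i_j$ to every $j$.

\textbf{Step 3.} The average payoff. Fix a contract $t$, and let $u=\max_{j\in S}(\E_{F^j}[t]-c_j)$.

Suppose that no action in $\hat S$ attains this maximum. Then no action in $\hat S$ is a best response under any $\mathbf A^i$. Half of the profiles yield at most $\Wb-d$, so the average is at most $n-\sqrt n/4$.

Suppose instead that $i\in\hat S$ attains it. Then $(t,u)$ satisfies the first inequality of the infeasible system for $i$, so it violates the inequality of some action $j$. If $j\notin S$, no action in $S$ is a best response under $\mathbf A^i$, and the payoff there is at most $\Wb/2$. If $j\in S$, the agent's utility under $\mathbf G^i$ exceeds $W_j-2>\Wb/2-2$, and the payoff there is at most $\Wb/2+2$. In either case, the average is at most
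\[
\Wb-\frac{\Wb/2-2}{2|\hat S|}\le n-\frac{n/2-\sqrt n/4-2}{2\sqrt n+2}\le n-\frac{\sqrt n}{6}.
\]
The last inequality is equivalent to $2n-7\sqrt n-24\ge0$, which holds for $n\ge36$.

The list does not depend on $t$. Integrating over any $\rho$ shows that one of its profiles holds the expected payoff to at most $n-\sqrt n/6$.
\end{proof}

\subsection{Proofs of the lower bounds}

We specify each action by a cost and a \emph{reference distribution}, whose first $N$ moments define its ambiguity set. Both constructions use a ladder in the manner of D\"utting et al.\ (2019). Fix integers $h\ge2$ and $H\ge2h+N+2$, and let $B=H^h$. For $1\le j\le h$, \emph{rung} $j$ has cost $c_j=H^j-j$. Unless stated otherwise, its reference distribution is
\[
D_j=(1-H^{j-h})\delta_0+H^{j-h}\delta_B,
\]
so that $W_j=j$. For $j\ge2$, the agent can take rung $j-1$, and so for any $\theta$,
\begin{equation}\label{eq:ladder}
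T_{j-1}\ge c_j/H-\theta\quad\Longrightarrow\quad w\ge j-1-j/H-\theta.
\end{equation}
We have $D_{j-1}\ge D_j/H$ as measures, and a chosen rung $j$ has $T_j\ge c_j$. Together with $W_1=1$, this gives the following fact.
\begin{itemize}
\item[(L)] If rungs $1,\dots,j$ use $D_1,\dots,D_j$ and the agent chooses rung $j$, then the payoff is at most $1+h/H$.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{thm:poly}, lower bound]
Let $h=n-1$ and $\eta\in(0,1)$. The outcomes are
\[
x_0=0,\qquad x_1=B,\qquad x_2=B+\eta,\qquad x_l=lB\quad(3\le l\le N+1).
\]
The actions are the rungs $1,\dots,h$ and an action $0$. Rung $h$ has reference distribution $\delta_{x_2}$, so $W_h=h+\eta$. Action $0$ costs zero. It puts mass $\gamma$ on each $x_l$ with odd $l\ge3$ and the rest on $0$, where $\gamma>0$ is chosen so that $R_0=1$. Note that $\gamma$ does not depend on $\eta$.

\textbf{Step 1.} $z^*\ge h$. The signed measures on $X$ that annihilate $\cQ_N$ are the multiples of the divided difference
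\[
\sigma_l=\prod_{r\ne l}(x_l-x_r)^{-1},\qquad l=0,\dots,N+1,
\]
whose signs alternate. Each reference distribution vanishes at an even index and at an odd index, so adding a nonzero multiple of $\sigma$ creates a negative mass. Hence every ambiguity set is a singleton. The contract that pays $c_h$ at $x_2$ and nothing elsewhere therefore guarantees $h+\eta$.

\textbf{Step 2.} $\zp\le1+h/H+o(1)$ as $\eta\to0$. Let $q$ be a polynomial contract with positive payoff. If the agent does not choose rung $h$, the bound follows from (L) and $W_0=1$. If he does, then $q(x_2)\ge c_h$ and $w\le h+1$. Action $0$ then gives $\gamma\sum_{l\ge3\text{ odd}}q(x_l)\le h+1$. From $\sum_l\sigma_lq(x_l)=0$ and $q\ge0$, we obtain
\[
|\sigma_2|\,c_h\le|\sigma_1|\,q(B)+\frac{h+1}{\gamma}\max_{l\ge3}|\sigma_l|.
\]
As $\eta\to0$, we have $|\sigma_1|\to\infty$ and $|\sigma_2|/|\sigma_1|\to1$, while the other weights stay bounded. Thus $q(B)\ge c_h-o(1)$, uniformly in $q$. Since $T_{h-1}\ge q(B)/H$, \eqref{eq:ladder} bounds the payoff $h+\eta-w$ by $1+h/H+o(1)$.

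We have $\zp\ge1$ by \eqref{eq:zero}. Taking $H$ large and then $\eta$ small completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rand}, lower bound]
Let $K=\lceil\sqrt n\rceil$ and $h=n-K\ge3$. For $0<\eta\le1/K$, let $y_s=B-s\eta$, $s=1,\dots,K$, and
\[
X=\{0,1,\dots,N+1\}\cup\{y_1,\dots,y_K\}\cup\{B\}.
\]
The $n$ actions are as follows.
\begin{itemize}
\item Action $0$ costs zero. Its reference distribution $D_0$ has mean $1$, equal masses on $1,\dots,N+1$, and the remaining mass on $0$.
\item Rungs $1,\dots,h-2$ have the reference distributions $D_j$.
\item Rung $h-1$ has reference distribution $\frac1H\delta_B+\frac1HD_0+(1-\frac2H)\delta_0$, and hence welfare $h-1+1/H$.
\item For $s=1,\dots,K$, \emph{target} $s$ has reference distribution $\delta_{y_s}$ and cost $y_s-h$, and hence welfare $h=\Wb$.
\end{itemize}
The targets have zero variance. Under rungs $1,\dots,h-2$, the non-negative function $x(B-x)$ has expectation zero. Since $N\ge2$, all these actions have singleton ambiguity sets.

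\textbf{Step 1.} For small $\eta$ and every $s$, some distribution in $\cP_{h-1}$ has mass $1/H$ at $y_s$. Start from the reference distribution and move the mass at $B$ to $y_s$. This changes the moments by $O(\eta)$. The Vandermonde matrix of the points $1,\dots,N+1$ is invertible, so changes of order $\eta$ to their masses restore the moments of orders $0,\dots,N$. These masses are positive and independent of $\eta$, so they remain positive when $\eta$ is small. Fix such an $\eta$.

\textbf{Step 2.} $1\le z^*\le1+(h+1)/H$. The first inequality is \eqref{eq:zero}. For the second, fix a contract $t$.

Suppose that $t(y_s)\ge y_s-h$ for some $s$. The distribution from Step 1 gives $T_{h-1}\ge(H^h-h-1)/H$. By \eqref{eq:ladder}, $w\ge h-1-(h+1)/H$, and the bound follows from $\Wb=h$.

Otherwise, every target has negative utility. Let all actions use their reference distributions. Action $0$ yields at most $1$, and (L) covers rungs $1,\dots,h-2$. If the agent chooses rung $h-1$, then
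\[
c_{h-1}+w=T_{h-1}\le HT_{h-2}+T_0/H\le HT_{h-2}+w.
\]
So $T_{h-2}\ge c_{h-1}/H$, and \eqref{eq:ladder} gives $w\ge h-2-(h-1)/H$. The payoff is at most $1+h/H$.

\textbf{Step 3.} $\zr\ge(h-1)(1-1/K)$. Draw $s$ uniformly, and offer the contract $t_s$ that pays $y_s-h+1$ at $y_s$ and nothing elsewhere. Since $t_s(x)\le x$, the payoff is never negative, and action $0$ has utility at most $R_0=1$. Target $s$ has utility $1$. The other targets and rungs $1,\dots,h-2$ are paid nothing. Thus target $s$ is a best response, with payoff $h-1$, unless rung $h-1$ is strictly better. That requires
\[
y_sF_{h-1}(\{y_s\})>c_{h-1}\ge R_{h-1}/2.
\]
Since $F_{h-1}$ has mean $R_{h-1}$, this holds for at most one $s$ under any fixed profile, which proves the claim.

Finally,
\[
(h-1)\Bigl(1-\frac1K\Bigr)=n-K-\frac{n-1}{K}\ge n-2\sqrt n-1,
\]
and the upper bound in Step 2 tends to $1$ as $H\to\infty$.
\end{proof}

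\end{document}
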